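\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\go}{\mathcal{G}^{(0)}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\supp}{supp}
\newcommand{\intiso}{\Iso(\mathcal{G})^\circ}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Uniqueness and graded ideals by a covering argument]
{A covering argument for the generalised uniqueness theorem and the
graded ideals of Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\G$ be an ample, Hausdorff groupoid. Using a minimal finite cover in
$\go\times\go$, we show that any nonzero element of a Steinberg algebra of
$\G$ can be multiplied by two characteristic functions to give a nonzero
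element supported in the isotropy. The generalised uniqueness theorem of
Clark, Exel and Pardo follows at once, with no countability hypothesis. The
same lemma gives a direct proof of their classification of graded ideals.
\end{abstract}

\maketitle

\section{Introduction}

The Steinberg algebra $A_R(\G)$ of an ample groupoid $\G$ goes back to
\cite{Steinberg} and \cite{CFST}. For Hausdorff $\G$, Clark, Exel and Pardo
proved two structure theorems about it. The first is the generalised
uniqueness theorem \cite[Theorem~3.1]{CEP}: if $\G$ is second-countable, then
injectivity of a homomorphism on $A_R(\G)$ can be tested on $A_R(\intiso)$,
the algebra of the interior of the isotropy. The second
\cite[Theorem~5.3]{CEP} matches graded ideals with open invariant sets of
units. In this note we derive both from one elementary lemma about subsets
of $\G$.

Two routes to the uniqueness theorem are known. The original one finds a
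unit whose isotropy group lies in $\intiso$, by means of the Baire category
argument of \cite[Lemma~3.3(a)]{BNRSW}, and then cuts down around that unit in
three cases. It is also the route taken in the recent paper \cite{BCC}. The
other needs no countability. It combines the theorem of de Castro,
Gon\c{c}alves and Steinberg that nonzero ideals meet the centraliser of
$A_R(\go)$ \cite[Theorem~4.16]{CGS} with the fact that this centraliser is
$A_R(\intiso)$ (see \cite[Theorem~2.2]{HL}). The usual proof of a centraliser
theorem of this kind picks an element of the ideal with the fewest terms,
moves one term into the diagonal, and checks that commutators with the
diagonal have fewer terms still; see \cite{OS,OL,BGOR}.

After fixing notation in Section~\ref{sec:prelim}, we give our proof in
Section~\ref{sec:gut}. The idea is to look at the support of a nonzero
function through the map $(r,s)$. Its image is a finite union of closed
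graphs, so some open rectangle meets it in a nonempty piece of just one
graph. Translating that graph to the diagonal finishes the proof. There is no
special unit to find, no case analysis and no centraliser to compute, and the
only algebra involved is the formula for the support of a product.

The operations we use, cutting down by sets of units and translating by a
bisection, are standard in uniqueness proofs; see \cite[Theorem~5.2]{CFST} and
\cite[Lemma~3.1]{CE}. The topological fact we use is the trivial, finite case
of Baire's theorem. The simplification comes from applying that fact in
$\go\times\go$, where it selects the cut-down and the bisection together.

Section~\ref{sec:gi} treats graded ideals. The proof in \cite{CEP} develops a
theory of symmetrically graded algebras and then appeals to the ungraded
classification of \cite{CEaHS}. We use neither, and the ungraded
classification over a field is the case of the trivial cocycle. Finally, in
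Section~\ref{sec:twist} we observe that the density hypothesis in the twisted
uniqueness theorem \cite[Theorem~3.7]{BCC} can be dropped. Our proofs rely
only on the basic facts recalled in the next section.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $R$ is a unital commutative ring and $\G$ is an ample, Hausdorff
groupoid with unit space $\go$, range map $r$ and source map $s$. Thus $\G$ is
\'etale, $\go$ is clopen in $\G$, and the topology has a basis of compact open
\emph{bisections}, a bisection being a set on which $r$ and $s$ are injective.
For $X,Y\subseteq\G$ we write $XY$ for the set of all defined products
$\alpha\beta$ with $\alpha\in X$ and $\beta\in Y$. In particular, if
$V,W\subseteq\go$, then $VXW$ consists of the elements of $X$ with range in
$V$ and source in $W$.

The \emph{isotropy} is $\Iso(\G)=\{\gamma\in\G: r(\gamma)=s(\gamma)\}$, and
its interior $\intiso$ is an open subgroupoid. A set $X\subseteq\go$ is
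\emph{invariant} if $r\inv(X)=s\inv(X)$. This common preimage is then a
groupoid, which we denote by $\G|_X$ and give the relative topology. One calls
$\G$ \emph{effective} if $\intiso=\go$, and \emph{strongly effective} if its
restriction to each closed invariant set is effective.

The \emph{Steinberg algebra} $A_R(\G)$ consists of the locally constant,
compactly supported functions $\G\to R$, multiplied by the rule
\[
  (f_1f_2)(\gamma)=\sum_{\alpha\beta=\gamma}f_1(\alpha)f_2(\beta).
\]
The support $\supp(f)=\{\gamma:f(\gamma)\neq0\}$ of such a function is compact
and open. For an open subgroupoid $\mathcal H$, we identify $A_R(\mathcal H)$
with the subalgebra of functions supported in $\mathcal H$. On $A_R(\go)$ the
product is pointwise, and characteristic functions of compact open bisections
satisfy $1_B1_D=1_{BD}$.

Let $f\in A_R(\G)$, let $D$ be a compact open bisection, and let
$W\subseteq\go$ be compact open. The sum
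\[
  (1_{D\inv}f1_W)(\eta)
  =\sum_{\beta\in D,\ s(\beta)=r(\eta)}f(\beta\eta)\,1_W(s(\eta))
\]
has at most one term, and so
\begin{equation}\label{eq:supp}
  \supp(1_{D\inv}f1_W)=D\inv\supp(f)\,W.
\end{equation}

\section{The generalised uniqueness theorem}
\label{sec:gut}

The following is \cite[Theorem~3.1]{CEP}, without the assumption that $\G$ is
second-countable.

\begin{thm}[Generalised Uniqueness Theorem]\label{thm:gut}
Let $\G$ be an ample, Hausdorff groupoid and $R$ a unital commutative ring.
A ring homomorphism $\pi:A_R(\G)\to A$ is injective if and only if its
restriction to $A_R(\intiso)$ is injective.
\end{thm}

The proof rests on one lemma. Only the case $S=T$ is needed here; the general
case will be used in Section~\ref{sec:gi}.

\begin{lemma}\label{lem:cover}
Let $T\subseteq\G$ be compact open, and let $S$ be any nonempty subset of $T$.
Then there are a compact open bisection $D\subseteq T$ and a compact open set
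$W\subseteq\go$ such that
\[
  \emptyset\neq D\inv SW\subseteq\Iso(\G).
\]
\end{lemma}

\begin{proof}
Put $\rho=(r,s):\G\to\go\times\go$. Since $T$ is a finite union of compact
open bisections, there are compact open bisections
$B_1,\dots,B_n\subseteq T$ with
\[
  \rho(S)\subseteq\rho(B_1)\cup\dots\cup\rho(B_n).
\]
Take $n$ as small as possible. Then some point of $\rho(S)$ lies outside
$\bigcup_{i\geq2}\rho(B_i)$. This union is compact, hence closed, so it misses
a neighbourhood $V\times W$ of that point, with $V,W\subseteq\go$ compact
open. Therefore
\[
  \emptyset\neq\rho(VSW)\subseteq\rho(B_1).
\]
That is, $VSW$ is nonempty, and each $\gamma\in VSW$ has the same range and
source as some $\beta\in B_1$. As $B_1$ is a bisection,
$B_1\inv\{\gamma\}=\{\beta\inv\gamma\}\subseteq\Iso(\G)$. So $B_1\inv VSW$ is
a nonempty subset of $\Iso(\G)$, and we may take $D=VB_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gut}]
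A restriction of an injective map is injective. Conversely, suppose that
$0\neq f\in\ker\pi$, and apply Lemma~\ref{lem:cover} with $S=T=\supp(f)$. Then
$h=1_{D\inv}f1_W$ lies in $\ker\pi$. By \eqref{eq:supp}, the open set
$\supp(h)$ is nonempty and contained in $\Iso(\G)$. Hence
$0\neq h\in A_R(\intiso)$.
\end{proof}

As in \cite{CEP}, the Cuntz--Krieger uniqueness theorem
\cite[Theorem~3.2]{CE} is a special case.

\begin{cor}
Suppose that $\G$ is effective. A ring homomorphism $\pi:A_R(\G)\to A$ is
injective if and only if $\pi(a1_L)\neq0$ for all nonzero $a\in R$ and all
nonempty compact open $L\subseteq\go$.
\end{cor}

\begin{proof}
If $\pi$ is not injective, Theorem~\ref{thm:gut} gives a nonzero
$h\in\ker\pi\cap A_R(\go)$. Let $a$ be a nonzero value of $h$ and put
$L=h\inv(a)$. Then $a1_L=h1_L\in\ker\pi$. The other implication is clear.
\end{proof}

Without countability, the units on which the original proof depends may not
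exist at all.

\begin{example}\label{ex:padic}
Let $\G$ be the transformation groupoid of the discrete group of maps
$x\mapsto a\pm x$, $a\in\mathbb Z_p$, acting on the $p$-adic integers
$\mathbb Z_p$. It is ample and Hausdorff. Each map other than the identity
fixes at most one point, and $\mathbb Z_p$ has no isolated points, so
$\intiso=\go$. But every $u\in\mathbb Z_p$ is fixed by $x\mapsto 2u-x$. Hence
no isotropy group of $\G$ is contained in $\intiso$.
\end{example}

\section{Graded ideals}
\label{sec:gi}

Let $\Gamma$ be a discrete group with identity $e$, and let $c:\G\to\Gamma$ be
a locally constant \emph{cocycle}, so that
$c(\alpha\beta)=c(\alpha)c(\beta)$. The clopen sets $\G_g=c\inv(g)$ partition
$\G$ and define a grading of $A_R(\G)$: the homogeneous component of $f$ of
degree $g$ is its restriction to $\G_g$, extended by zero. An ideal is
\emph{graded} if it contains the homogeneous components of its elements.

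We now prove \cite[Theorem~5.3]{CEP}. The plan, which is to attach an open
invariant set to an ideal and use effectiveness on the complement, is familiar
from the ungraded theory (compare \cite{BCFS,CEaHS}). Because the set $S$ in
Lemma~\ref{lem:cover} need not be open, we can carry it out inside the
algebra, without forming a quotient.

\begin{thm}\label{thm:graded}
Let $K$ be a field, $\G$ an ample, Hausdorff groupoid, and $c:\G\to\Gamma$ a
locally constant cocycle for which $\G_e$ is strongly effective. Then
$U\mapsto A_K(\G|_U)$ is a lattice isomorphism between the open invariant
subsets of $\go$ and the graded ideals of $A_K(\G)$.
\end{thm}

\begin{proof}
If $X\subseteq\go$ is invariant and $\alpha\beta$ is defined, then
\begin{equation}\label{eq:inv}
  \alpha\in\G|_X\iff\alpha\beta\in\G|_X\iff\beta\in\G|_X.
\end{equation}
So $A_K(\G|_U)$ is an ideal for each open invariant $U$, and it is clearly
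graded. It contains $1_L$, for a compact open $L\subseteq\go$, exactly when
$L\subseteq U$. Hence $A_K(\G|_U)\subseteq A_K(\G|_{U'})$ if and only if
$U\subseteq U'$. Since an order isomorphism of lattices is a lattice
isomorphism, only surjectivity remains.

Given a graded ideal $J$, let $U$ be the union of all compact open
$L\subseteq\go$ with $1_L\in J$. The family of these sets $L$ is closed under
finite unions, as $1_{L\cup L'}=1_L+1_{L'}-1_L1_{L'}$. So if $f\in A_K(\G)$ is
supported in $s\inv(U)$, then the compact set $s(\supp(f))$ lies in a single
such $L$, and $f=f1_L\in J$. In particular, each compact open bisection
$B\subseteq s\inv(U)$ satisfies $1_{r(B)}=1_B1_{B\inv}\in J$, and hence
$r(B)\subseteq U$. Thus $s\inv(U)\subseteq r\inv(U)$, and taking inverses
gives equality. We have shown that $U$ is invariant and that
$A_K(\G|_U)\subseteq J$.

Suppose that this inclusion is proper, and put $C=\go\setminus U$. As $J$ is
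graded, it contains a homogeneous $f$ for which $S=\supp(f)\cap\G|_C$ is
nonempty. Apply Lemma~\ref{lem:cover} to $S$ and $T=\supp(f)$, and put
$h=1_{D\inv}f1_W\in J$. Since $D\subseteq\supp(f)$, the function $h$ is
supported in $\G_e$. By \eqref{eq:supp} and \eqref{eq:inv},
\[
  \supp(h)\cap\G|_C=D\inv SW.
\]
This set is therefore nonempty, relatively open in $\G_e|_C$, and contained in
the isotropy. Now $C$ is closed and $\G_e$-invariant, so $\G_e|_C$ is
effective, and we obtain
\begin{equation}\label{eq:units}
  \emptyset\neq\supp(h)\cap\G|_C\subseteq C.
\end{equation}

Let $h_0$ be the restriction of $h$ to the clopen set $\go$, and let
$L=\supp(h_0)$. By \eqref{eq:units} we have
$h-h_0\in A_K(\G|_U)\subseteq J$, so $h_0\in J$. Multiplying $h_0$ by its
pointwise reciprocal on $L$ gives $1_L\in J$, and so $L\subseteq U$. But $L$
meets $C$ by \eqref{eq:units}, a contradiction. Therefore $J=A_K(\G|_U)$.
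\end{proof}

\section{Example: Twisted Steinberg algebras}
\label{sec:twist}

The proof of Theorem~\ref{thm:gut} involves only supports, so a twist does not
affect it. We follow the conventions of \cite[Section~2]{BCC}. A
\emph{discrete twist} over $\G$ is a central extension of topological
groupoids
\[
  \go\times R^\times\longrightarrow\Sigma\overset{q}{\longrightarrow}\G
\]
in which $q$ is a locally trivial principal bundle for the discrete group
$R^\times$. The algebra $A_R(\G;\Sigma)$ consists of the locally constant
functions $f:\Sigma\to R$ such that $f(t\cdot\sigma)=t\inv f(\sigma)$ for all
$t\in R^\times$ and $\sigma\in\Sigma$, and such that the open set
$\supp_\G(f)=q(\supp(f))$ is compact. The product is
\[
  (f_1f_2)(\sigma)=\sum_{\alpha\in\G,\ r(\alpha)=r(q(\sigma))}
  f_1(\tilde\alpha)\,f_2(\tilde\alpha\inv\sigma),
\]
where $\tilde\alpha$ is any lift of $\alpha$.

The next result is proved in \cite[Theorem~3.7]{BCC} under the assumption that
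the units whose isotropy group lies in $\intiso$ are dense.
Example~\ref{ex:padic} shows that this assumption can fail.

\begin{thm}
Let $\Sigma$ be a discrete twist over an ample, Hausdorff groupoid $\G$. A
ring homomorphism $\pi:A_R(\G;\Sigma)\to A$ is injective if and only if it is
injective on the subalgebra $\{f:\supp_\G(f)\subseteq\intiso\}$.
\end{thm}

\begin{proof}
A compact open bisection $B\subseteq\G$ is a finite disjoint union of compact
open sets over which $q$ is trivial, so $q$ has a continuous section $P$
over $B$. Define $u_B\in A_R(\G;\Sigma)$ by $u_B(t\cdot P(\beta))=t\inv$ for
$\beta\in B$ and $t\in R^\times$, and by $u_B=0$ off $q\inv(B)$.

Suppose that $0\neq f\in\ker\pi$. Apply Lemma~\ref{lem:cover} with
$S=T=\supp_\G(f)$, and put $h=u_{D\inv}fu_W\in\ker\pi$. As in
\eqref{eq:supp}, the sums defining $h$ have at most one nonzero term. Since
the nonzero values of $u_{D\inv}$ and $u_W$ are invertible,
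$\supp_\G(h)=D\inv SW$. This is a nonempty open subset of $\Iso(\G)$, so
$h\neq0$ and $\supp_\G(h)\subseteq\intiso$. The other implication is clear.
\end{proof}

\end{document}
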